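\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Ltwo}{\mathbb L_2}
\newcommand{\e}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\A}{\mathcal A_{\alpha,r}(L)}
\newcommand{\W}{\mathcal W_m(L)}
\newcommand{\F}{\mathcal F}

\begin{document}
\title{Density deconvolution is not governed by the Fourier decay of the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a density from observations with additive noise of known law.
The minimax rate is generally held to be determined by the smoothness of the density and the decay of the characteristic function of the noise. We show that it is not.
There is a symmetric noise whose characteristic function lies everywhere within a factor $1\pm\delta$ of the Gaussian one, and under which the density can be estimated at a point at the noise-free rate, up to an arbitrarily slowly growing factor.
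For noise densities with tails of order $|y|^{-1-p}$ we find the range of minimax rates compatible with a given decay, under the pointwise and the $\Ltwo$-risks.
The whole range is attained by noises whose characteristic functions have the same modulus.
In the supersmooth case with dominating bias we obtain exact constants: the coefficient $\beta$ in the decay $\exp(-\beta|u|^s)$ can be replaced by any number between $2p\beta/(2p+1)$ and $\beta$, and by no smaller one.
\end{abstract}

\section{Introduction}

Suppose that we observe
$$
Y_i=X_i+\e_i,\qquad i=1,\dots,n,
$$
where the $X_i$ are i.i.d.\ with an unknown density $f$ on $\R$, the $\e_i$ are i.i.d.\ with a known density $g$, and the two samples are independent. The aim is to estimate $f$. For a function or a finite measure $v$ we write $\Phi^v(u)=\int e^{iux}v(x)dx$.

The density $f$ is assumed to belong to a class
$$
\F=\Big\{f \text{ is a probability density and } \int|\Phi^f(u)|^2w(u)du\le 2\pi L\Big\}.
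$$
The weight $w(u)=(1+u^2)^m$, $m>1/2$, gives the Sobolev class $\W$. The weight $w(u)=\exp(2\alpha|u|^r)$, $\alpha,r>0$, gives the class $\A$. For the noise we consider the two usual assumptions.

\medskip
{\bf Assumption (O).} {\it $\Phi^g$ has no zeros, and $|\Phi^g(u)|\asymp|u|^{-\sigma}$ as $|u|\to\infty$, with $\sigma>1$.}

\medskip
{\bf Assumption (S).} {\it $\Phi^g$ has no zeros, and there are $\beta,s,C>0$ such that, for large $|u|$,}
$$
|u|^{-C}\exp(-\beta|u|^s)\le|\Phi^g(u)|\le|u|^{C}\exp(-\beta|u|^s).
$$

By {\it case} (O) we mean Assumption (O) with $\F=\W$. By {\it case} (S) we mean Assumption (S) with $\F=\A$ and $r<s$, which is the bias dominated setting of Butucea and Tsybakov (2008). The minimax risks are
$$
R_n(x,g,\F)=\inf_{T_n}\sup_{f\in\F}E_f|T_n(x)-f(x)|^2,\qquad
R_n(\Ltwo,g,\F)=\inf_{T_n}\sup_{f\in\F}E_f\|T_n-f\|_2^2 .
$$
The first does not depend on $x$, because $\F$ is shift invariant.

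Since Carroll and Hall (1988), Stefanski and Carroll (1990) and Fan (1991), deconvolution problems have been classified by the decay of $|\Phi^g|$. Fan summarized this as ``the smoother, the harder''. The classification underlies the monograph of Meister (2009), and Goldenshluger and Kim (2021) state it under assumptions (O) and (S) alone. The known exceptions concern functions $\Phi^g$ with zeros, which make estimation harder [Hall and Meister (2007), Belomestny and Goldenshluger (2021), Goldenshluger and Kim (2021)].

The classical upper bounds do depend only on $|\Phi^g|$, see Lacour (2006). The lower bounds on $\R$, however, either treat a particular noise, such as the Gaussian one [Carroll and Hall (1988), Kim and Sen (2026)], or carry a second hypothesis. This is a bound on derivatives of $\Phi^g$ [Fan (1991), Butucea and Tsybakov (2008), Pensky (2017)] or on the tails of $g$ [Fan (1991), Dedecker and Michel (2013)]. Such hypotheses look technical. In the white noise model they are not needed, since the phase of $\Phi^g$ can be removed by an isometry. To our knowledge it has not been decided whether the classical rates survive without them in the density model.

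We show that they do not, and we describe what replaces them. Call two densities {\it twins} if their characteristic functions have the same modulus everywhere.

\begin{itemize}
\item Without a tail condition, the decay of $\Phi^g$ places essentially no limit on the pointwise rate. Any nonvanishing integrable characteristic function can be changed by a factor $1\pm\delta$ so that the noise-free rate is attained up to an arbitrarily slowly growing factor (Theorem~\ref{free}). For Gaussian decay this turns a logarithmic rate into a polynomial one. The growing factor cannot be removed.
\item In case (O), if $g(y)=O(|y|^{-1-p})$, the possible exponents of the pointwise rate are exactly those of
$$
n^{-(2m-1)/(2m+2\sigma-a)},\qquad 0\le a\le\frac{2\sigma-1}{2p+1}.
$$
The classical rate is $a=0$, and all the others occur among the twins of a single regular noise. So no polynomial tail bound guarantees the classical pointwise rate. The classical $\Ltwo$ rate is guaranteed if and only if $p\ge(2\sigma-2m-1)/(4m)$.
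\item In case (S) we find the smallest minimax risk among {\it all} twins of a regular noise, with its exact constant. For the twins of the standard Cauchy law the effective value of $\beta$ ranges over $[2/3,1]$. In particular, the lower bound of Butucea and Tsybakov (2008) is false without their derivative condition (ND).
\end{itemize}

The last two statements form Theorem~\ref{main}. The main work is the construction of the easy noises and of estimators for them. We use chirps, which are a standard way of spreading a signal without changing its spectrum, and sparse random combs. That the spreading of a deconvolution kernel can reduce its pointwise variance was seen for $s>1$ by van Es and Uh (2004) and Butucea and Tsybakov (2008). Our lower bounds refine the splitting of the $\chi^2$-divergence due to Fan (1991). An exponent of the same form as $2p/(2p+1)$ appears in that splitting, see the proof of Theorem~4 in Dedecker and Michel (2013). We show that the exponent $2p/(2p+1)$ is attained. The pointwise risk is of course controlled by the Hellinger modulus of Donoho and Liu (1991). The point is that this modulus cannot be read from $|\Phi^g|$.

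Below, $C$ denotes a finite constant that may change from line to line, and
$$
\tau_p(y)=(1+|y|)^{-1-p},\qquad p>0 .
$$
We use freely that $\tau_p*\tau_p\le C\tau_p$ and $\tau_p(y-z)\le\tau_p(y)(1+|z|)^{1+p}$.

\section{The noise, the estimator, its bias and variance}

A density $g_0$ satisfying (O) or (S) is called {\it regular with tail index $p$} if $g_0\asymp\tau_p$ and if, for large $|u|$, the function $\Phi^{g_0}$ is infinitely differentiable with
$$
|(\Phi^{g_0})^{(k)}(u)|\le C_k|u|^{-\sigma-k}\ \text{ under (O)},\qquad
|(\Phi^{g_0})^{(k)}(u)|\le |u|^{C_k}e^{-\beta|u|^s}\ \text{ under (S)}.
$$
Symmetric stable laws ($p=s<2$) and Student laws with $p$ degrees of freedom ($s=1$) are regular. So is a mixture of a Laplace and a Student law ($\sigma=2$). So is a normal law slightly contaminated by the density $\psi$ of Section~\ref{scheme} ($s=2$).

For $q>0$ put
\begin{equation}\label{aq}
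a(q)=\frac{2\sigma-1}{2q+1}\ \text{ in case (O)},\qquad a(q)=\frac{2\beta}{2q+1}\ \text{ in case (S)} .
\end{equation}
In case (S) we also write $\beta_a=\beta-a/2$, so that $\beta_{a(q)}=2q\beta/(2q+1)$.

Fix a regular $g_0$ with tail index $p$ and a number $0<a\le a(p)$. Then $a=a(q)$ for some $q\ge p$. Let $\vartheta$ be a smooth odd real function such that, for $u\ge1$,
$$
\vartheta'(u)=u^a\ \text{ in case (O)},\qquad \vartheta'(u)=u^{-b}\exp(au^s)\ \text{ in case (S)} .
$$
Define the real function $g_a$ by
\begin{equation}\label{twin}
\Phi^{g_a}(u)=\Phi^{g_0}(u)\exp(ic\vartheta(u)).
\end{equation}
The factor $\exp(ic\vartheta)$ moves the component of frequency $u$ to distance about $c\vartheta'(u)$ from the origin. There it has to fit under the tail of $g_0$. The next proposition shows that it does.

\begin{proposition}\label{ptwin}
For every $0<\delta<1$ there are $b,c>0$ such that $|g_a-g_0|\le\delta g_0$. Hence $g_a$ is a probability density and a twin of $g_0$. Moreover $g_a=g^{(1)}+g^{(2)}$, where $g^{(1)}$ is integrable, $\Phi^{g^{(1)}}$ has compact support, and $|g^{(2)}|\le C\tau_q$.
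\end{proposition}

\begin{proof}
Let $t(u)=\log u$ in case (O) and $t(u)=u^s$ in case (S). Take a smooth $\Pi\ge0$ supported in $(-1,1)$ with $\sum_{j\in\mathbb Z}\Pi(\cdot-j)=1$. Let $d_j$ be the length of the window $\{u>0:|t(u)-j|\le1\}$, and put $x_j=c\vartheta'(t^{-1}(j))$. For large $j$,
$$
d_j\asymp e^j,\quad x_j=ce^{aj}\ \text{ in case (O)};\qquad
d_j\asymp j^{1/s-1},\quad x_j=cj^{-b/s}e^{aj}\ \text{ in case (S)}.
$$
Fix an integer $k\ge1+q$. For large $j$ the function $A_j(u)=\Pi(t(u)-j)\Phi^{g_0}(u)$ satisfies $|A_j^{(i)}|\le\mu_jd_j^{-i}$, $0\le i\le k$. Here $\mu_j=Ce^{-\sigma j}$ in case (O) and $\mu_j=j^Ce^{-\beta j}$ in case (S), with $C$ independent of $b$ and $c$. By (\ref{aq}), and with $b$ fixed large enough in case (S),
\begin{equation}\label{fit}
\mu_j(d_j/x_j)^{1/2}\le Cc^{q+1/2}x_j^{-1-q}.
\end{equation}
For a large $j_0$ and $0\le c\le1$ set
$$
H_c(y)=\frac1\pi\,\mathrm{Re}\sum_{j>j_0}\int_0^\infty A_j(u)e^{ic\vartheta(u)-iuy}du .
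$$
We apply Lemma~\ref{osc} of the Appendix. If $|y|\le1$, we bound the $j$th integral by $\mu_jd_j$. If $|y|>1$, we use (\ref{ibp}) when $C_0x_j\le|y|$, and (\ref{vdc}) with (\ref{fit}) otherwise. Since $x_j$ grows geometrically, this gives
\begin{equation}\label{H}
|H_c|\le C\big(\eta(j_0)+c^{q+1/2}\big)\tau_q,\qquad \eta(j_0)=\sum_{j>j_0}\mu_jd_j(1+d_j^{-k}),
\end{equation}
with $C$ independent of $c$ and $j_0$. Note that $\eta(j_0)\to0$ as $j_0\to\infty$. In case (O) this uses $\sigma>1$.

The function $\chi(u)=1-\sum_{j>j_0}\Pi(t(|u|)-j)$ is smooth with compact support, and
$$
g_a-g_0=V_c*g_0+H_c-H_0,\qquad \Phi^{V_c}=\chi\,(e^{ic\vartheta}-1).
$$
For fixed $j_0$ we have $V_c\to0$ in the Schwartz space as $c\to0$, so that $|V_c*g_0|\le o(1)\tau_p$. Recall that $\tau_q\le\tau_p\le Cg_0$. Taking first $j_0$ large and then $c$ small, we get $|g_a-g_0|\le\delta g_0$. Thus $g_a$ is positive and integrable, and $\int g_a=\Phi^{g_a}(0)=1$. Finally, take $g^{(2)}=H_c$.
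\end{proof}

We now define the estimator, for any noise $g$ satisfying (O) or (S). Let $N\ge1$ be the inverse bandwidth. Put $\Delta=N$ in case (O) and $\Delta=N^{-s}$ in case (S). Let $\Phi^{\lambda_N}$ equal $1$ for $|u|\le N$, vanish for $|u|\ge N+\Delta$, and be linear in between. Writing $\lambda_N$ as a difference of two multiples of Fej\'er kernels gives $\|\lambda_N\|_1\le1+2N/\Delta$. Set
\begin{equation}\label{est}
\tilde f_n(x)=\frac1n\sum_{i=1}^nK_N(x-Y_i),\qquad \Phi^{K_N}=\Phi^{\lambda_N}/\Phi^g .
\end{equation}
Then $E_f\tilde f_n=f_N:=\lambda_N*f$. By the Cauchy--Schwarz inequality and the Plancherel formula, every $f\in\F$ satisfies
\begin{equation}\label{bias}
|f_N(x)-f(x)|^2\le\frac L{2\pi}\int_{|u|>N}\frac{du}{w(u)},\qquad \|f_N-f\|_2^2\le\frac L{w(N)} .
\end{equation}
The usual variance bounds are
\begin{equation}\label{usual}
\mathrm{Var}_f\tilde f_n(x)\le\|f\|_\infty\|K_N\|_2^2/n,\qquad E_f\|\tilde f_n-f_N\|_2^2\le\|K_N\|_2^2/n .
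\end{equation}
Here $\|f\|_\infty$ is bounded on $\F$. For large $N$, $\|K_N\|_2^2\le CN^{2\sigma+1}$ in case (O) and $\|K_N\|_2^2\le N^Ce^{2\beta N^s}$ in case (S). These bounds see only $|\Phi^g|$. But the pointwise variance is also at most $\|K_N\|_\infty^2/n$, and this quantity depends on the phase.

\begin{proposition}\label{pker}
For $g=g_a$ and large $N$,
$$
\|K_N\|_\infty^2\le CN^{2\sigma+1-a}\ \text{ in case {\rm(O)}},\qquad
\|K_N\|_\infty^2\le N^C\exp(2\beta_aN^s)\ \text{ in case {\rm(S)}}.
$$
\end{proposition}

\begin{proof}
Split the Fourier integral for $K_N(y)$ by the partition of unity of the previous proof. The part multiplied by $\chi$ is bounded. Each remaining term has phase $-c\vartheta(u)-uy$ and amplitude $\Pi(t(u)-j)\Phi^{\lambda_N}(u)/\Phi^{g_0}(u)$, and it vanishes unless $j\le t(N)+C$. The total variation of this amplitude is at most $Ce^{\sigma j}$ in case (O) and $j^Ce^{\beta j}$ in case (S). By (\ref{vdc}), the $j$th term is at most $Ce^{(2\sigma+1-a)j/2}$, respectively $j^Ce^{\beta_aj}$. It remains to sum over $j$.
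\end{proof}

The $\Ltwo$ variance of $\tilde f_n$ is not reduced by the phase. It is, however, spread over a long interval, on most of which $f$ must be small. This can be exploited by thresholding, which was used in deconvolution for a different purpose by Fan and Koo (2002). For $A\ge2$ let
\begin{equation}\label{thr}
\hat f_n=\tilde f_n\,I(|\tilde f_n|>\theta),\qquad \theta=\|K_N\|_\infty\sqrt{32An^{-1}\log n}.
\end{equation}

\begin{proposition}\label{pthr}
For every density $f$ and $n\ge2$,
$$
E_f\|\hat f_n-f_N\|_2^2\le\tfrac32\,\theta\,\|\lambda_N\|_1+18\,n^{-A}\|K_N\|_2^2 .
$$
\end{proposition}

\begin{proof}
Fix $x$. Let $Z_i=K_N(x-Y_i)-f_N(x)$ and $\xi=n^{-1}\sum_iZ_i$. If $|\xi|\le\theta/2$, then $|\hat f_n-f_N|\le\min(|f_N|,3\theta/2)$ at $x$. The integral of the square of this bound is at most $\frac32\theta\|f_N\|_1\le\frac32\theta\|\lambda_N\|_1$.

If $|\xi|>\theta/2$, then $|\hat f_n-f_N|\le\theta+|\xi|\le3|\xi|$. Moreover $|\sum_{i\ge2}Z_i|>n\theta/4$, since $|Z_1|\le2\|K_N\|_\infty\le n\theta/4$. The last event is independent of $Z_1$, and by Hoeffding's inequality its probability is at most $2n^{-A}$. As $\xi^2\le n^{-1}\sum_iZ_i^2$, symmetry gives
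$$
E_f\,\xi^2I(|\xi|>\theta/2)\le E_fZ_1^2I(|\xi|>\theta/2)\le2n^{-A}E_fZ_1^2 .
$$
Integrate in $x$ and use $\int E_fZ_1^2\,dx\le\|K_N\|_2^2$.
\end{proof}

\section{Optimal bandwidths and upper bounds for the risks}

We first define the rates. In case (O) put
\begin{equation}\label{rateO}
\vv_n^2(a)=n^{-\frac{2m-1}{2m+2\sigma-a}},\qquad
\vv_n^2(\Ltwo,a)=n^{-\frac{2m}{2m+2\sigma+1-(a-2m)_+}} .
\end{equation}
In case (S), for $j=1,2$, let $N_j$ be the solution of
\begin{equation}\label{Nj}
2j\alpha N^r+2\beta_aN^s=\log n .
\end{equation}
Let $N_j^{\pm}$ be the solution when $\log n$ is replaced by $\log n\pm(\log\log n)^2$. Put
\begin{equation}\label{rateS}
\vv_n^2(a)=\frac{L}{2\pi\alpha r}N_1^{1-r}e^{-2\alpha N_1^r},\qquad
\vv_n^2(\Ltwo,a)=\begin{cases}Le^{-2\alpha N_2^r},&a>0,\\ Le^{-2\alpha N_1^r},&a=0.\end{cases}
\end{equation}
By Lemma~\ref{lN}, replacing $N_j$ by $N_j^\pm$ changes these expressions by a factor $1+o(1)$ only.

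For $a=0$ the rates (\ref{rateO}) are the classical ones, and (\ref{rateS}) are the exact risks of Butucea and Tsybakov (2008). For $a>0$, the pointwise rate in (\ref{rateS}) is their formula with $\beta_a$ in place of $\beta$.

\begin{theorem}\label{upper}
Let either $g=g_a$ with $0<a\le a(p)$, or $a=0$ and $g$ be any density satisfying {\rm(O)} or {\rm(S)}. In case {\rm(O)},
$$
R_n(x,g,\F)\le C\vv_n^2(a),\qquad R_n(\Ltwo,g,\F)\le C\vv_n^2(\Ltwo,a)(\log n)^{I(a>2m)/2}.
$$
In case {\rm(S)},
$$
R_n(x,g,\F)\le(1+o(1))\vv_n^2(a),\qquad R_n(\Ltwo,g,\F)\le(1+o(1))\vv_n^2(\Ltwo,a).
$$
\end{theorem}

\begin{proof}
Consider case (O). By (\ref{bias}) and Proposition~\ref{pker}, or (\ref{usual}) if $a=0$, the pointwise risk of $\tilde f_n$ is at most $C(N^{1-2m}+N^{2\sigma+1-a}/n)$. Take $N=n^{1/(2m+2\sigma-a)}$.

For the $\Ltwo$-risk with $a\le2m$, use $\tilde f_n$ and (\ref{usual}) with $N=n^{1/(2m+2\sigma+1)}$. If $a>2m$, use $\hat f_n$ with $N=n^{1/(4m+2\sigma+1-a)}$ and $A$ large. By Proposition~\ref{pthr} its risk is at most
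$$
C\big(N^{-2m}+(N^{2\sigma+1-a}n^{-1}\log n)^{1/2}\big)\le CN^{-2m}(\log n)^{1/2}.
$$

Consider case (S). Here $\int_{|u|>N}e^{-2\alpha|u|^r}du=(\alpha r)^{-1}N^{1-r}e^{-2\alpha N^r}(1+o(1))$. So the bias bounds (\ref{bias}) have the form (\ref{rateS}), and it suffices to show that the stochastic terms are negligible. For $N=N_1^-$, the pointwise variance is at most
$$
N^Cn^{-1}e^{2\beta_aN^s}=N^Ce^{-(\log\log n)^2}e^{-2\alpha N^r}=o(\vv_n^2(a)).
$$
If $a=0$, the same bound holds for the $\Ltwo$ variance. If $a>0$, use $\hat f_n$ with $N=N_2^-$ and $A$ large. Then $\|K_N\|_2^2\le n^C$, and Proposition~\ref{pthr} gives
$$
E_f\|\hat f_n-f_N\|_2^2\le N^Ce^{-(\log\log n)^2/2}e^{-2\alpha N^r}=o(\vv_n^2(\Ltwo,a)).
$$
The triangle inequality completes the proof.
\end{proof}

When the tails are unrestricted, much more is possible, and the phase need not be changed. Fix a smooth even function $\rho$ with $I(|u|\le1)\le\rho(u)\le I(|u|\le2)$, and define $\rho_N$ by $\Phi^{\rho_N}(u)=\rho(u/N)$. From the {\it unobserved} sample $X_1,\dots,X_n$, the ordinary kernel estimator would estimate $\rho_N*f(x)$ without bias and with variance $O(\|f\|_\infty N/n)$. The next theorem achieves almost the same from the noisy sample.

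\begin{theorem}\label{free}
Let $g_0$ be any density such that $\Phi^{g_0}$ is integrable and has no zeros. Let $0<\delta\le1/2$ and $\gamma_n\to\infty$. There is a density $g$, symmetric if $g_0$ is symmetric, with
\begin{equation}\label{close}
\|g-g_0\|_1\le\delta,\qquad \sup_{u\in\R}\Big|\frac{\Phi^g(u)}{\Phi^{g_0}(u)}-1\Big|\le\delta,
\end{equation}
and with the following property. For all large $n$ and every integer $1\le N\le n$ there is an estimator $f_n^*(x)=n^{-1}\sum_iK(x-Y_i)$ such that, for every bounded density $f$ and every $x$,
\begin{equation}\label{freebv}
|E_ff_n^*(x)-\rho_N*f(x)|\le\frac1n,\qquad \mathrm{Var}_ff_n^*(x)\le\gamma_n(1+\|f\|_\infty)\frac Nn .
\end{equation}
In particular, for all values of the parameters $m,\alpha,r,L$,
$$
R_n(x,g,\W)=O\big(\gamma_nn^{-(2m-1)/(2m)}\big),\qquad R_n(x,g,\A)=O\big(\gamma_n(\log n)^{1/r}/n\big).
$$
\end{theorem}

The proof is given in Section~\ref{sfree}. The last two bounds follow from (\ref{freebv}) and from (\ref{bias}), which also holds for $\rho_N*f$. Apart from $\gamma_n$, they are the rates of direct density estimation. For Gaussian $g_0$ they should be compared with the classical rate $(\log n)^{-(2m-1)/2}$ on $\W$. Integrating (\ref{freebv}) in $x$ also gives the rate $\gamma_nn^{-2m/(2m+1)}$ on $\W$ for the integrated squared error over any bounded interval.

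\section{Minimax lower bounds and sharp optimality}

The lower bounds use no smoothness of $\Phi^g$. They use only the size of the high frequency part of $g$.

\medskip
\noindent{\bf Assumption (T$_q$).} {\it We have $g=g^{(1)}+g^{(2)}$, where $g^{(1)}$ is integrable, $\Phi^{g^{(1)}}$ has compact support, and for all $y$}
$$
|g^{(2)}(y)|\le C\tau_q(y)\ \text{ in case (O)},\qquad \int_y^{y+1}|g^{(2)}|\le C\tau_q(y)\ \text{ in case (S)} .
$$

\begin{theorem}\label{lower}
Let $g$ satisfy {\rm(T$_q$)} and the upper bound on $|\Phi^g|$ in {\rm(O)} or {\rm(S)}. Put $a=a(q)$. Then
$$
\liminf_{n\to\infty}\frac{R_n(x,g,\F)}{\vv_n^2(a)}\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{R_n(\Ltwo,g,\F)}{\vv_n^2(\Ltwo,a)}
$$
are positive in case {\rm(O)}, and are at least $1$ in case {\rm(S)}.
\end{theorem}

The proof is given in Section~\ref{slower}. Combining the bounds, we obtain the range of possible risks.

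\begin{theorem}\label{main}
Let $g_0$ be regular with tail index $p$, and let $g_a$, $0<a\le a(p)$, be its twins (\ref{twin}).

{\rm(i)} In case {\rm(O)}, every density $g$ satisfying {\rm(O)} and $g\le C\tau_p$ obeys, for large $n$,
$$
C^{-1}\vv_n^2(a(p))\le R_n(x,g,\F)\le C\vv_n^2(0),
$$
and likewise for the $\Ltwo$-risk. For each $a$,
$$
R_n(x,g_a,\F)\asymp\vv_n^2(a),\qquad R_n(\Ltwo,g_a,\F)\asymp\vv_n^2(\Ltwo,a),
$$
where the second relation holds up to a factor $(\log n)^{1/2}$ if $a>2m$.

{\rm(ii)} In case {\rm(S)}, every twin $g$ of $g_0$ obeys
$$
(1+o(1))\vv_n^2(a(p))\le R_n(x,g,\F)\le(1+o(1))\vv_n^2(0),
$$
and likewise for the $\Ltwo$-risk. For each $a$,
$$
\lim_{n\to\infty}\frac{R_n(x,g_a,\F)}{\vv_n^2(a)}=\lim_{n\to\infty}\frac{R_n(\Ltwo,g_a,\F)}{\vv_n^2(\Ltwo,a)}=1 .
$$
\end{theorem}

\begin{proof}
The upper bounds are Theorem~\ref{upper}. By Proposition~\ref{ptwin}, $g_a$ satisfies (T$_q$) with $a(q)=a$. A density $g\le C\tau_p$ satisfies (T$_p$) with $g^{(1)}=0$. So it remains to check (T$_p$) in case (S) for an arbitrary twin $g$.

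Let $\e,\e'$ be independent with density $g$. The law of $\e-\e'$ is determined by $|\Phi^g|$, so its density is $g_0*g_0(-\cdot)\le C\tau_p$. Choose $z$ with $P(z\le\e'\le z+1)>0$. Then
$$
P(y\le\e\le y+1)\,P(z\le\e'\le z+1)\le P(|\e-\e'-(y-z)|\le1)\le C\tau_p(y).
$$
Now apply Theorem~\ref{lower}.
\end{proof}

This theorem and Theorem~\ref{free} are the main results of the paper. The density $g_0$ itself is at the hard end of the range. Indeed, by (\ref{H}) with $c=0$, it satisfies (T$_q$) for every $q$, so its rate has the classical exponent. Yet its twins $g_a$ can be taken within a factor $1\pm\delta$ of it at every point.

For example, let $g_0$ be a mixture of a Laplace and a Cauchy law, and $m=1$. The classical pointwise rate is $n^{-1/6}$, while the twin $g_1$ has the rate $n^{-1/5}$. In case (S), the ratio $\vv_n^2(a)/\vv_n^2(0)$ tends to zero faster than any power of $\log n$. The pointwise arguments also apply when $r=s$, with $(\log\log n)^2$ replaced by a large multiple of $\log\log n$. They then give the rate $n^{-\alpha/(\alpha+\beta_a)}$ for $g_a$, up to powers of $\log n$.

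There is also a positive conclusion. If $g$ decays faster than every power, then (T$_q$) holds for all $q$. Hence the logarithm of the minimax risk is asymptotically equivalent to the classical one, with no condition on the derivatives of $\Phi^g$. On the other hand, Theorem~\ref{lower} shows that the noise of Theorem~\ref{free} with Gaussian $g_0$ satisfies no condition (T$_q$) of case (S).

Two points are left open in case (O). We do not know whether the logarithmic factor for $a>2m$ is needed. Nor do we know whether a twin of $g_0$ that violates the bound $g\le C\tau_p$ can be easier than $g_{a(p)}$.

Finally, the factor $\gamma_n$ in Theorem~\ref{free} cannot be replaced by a constant.

\begin{proposition}\label{pgamma}
For every noise density $g$ we have $n^{(2m-1)/(2m)}R_n(x,g,\W)\to\infty$.
\end{proposition}

This is proved at the end of Section~\ref{spoint}.

\section{Proof of Theorem \ref{lower}}\label{slower}

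\subsection{General scheme of the proof}\label{scheme}

Let $\psi$ be a density such that $\psi\asymp\tau_q$ and $\Phi^\psi$ is supported in $[-1,1]$. To obtain one, convolve a multiple of $\tau_q$ with a Schwartz density whose Fourier transform is supported in $[-1,1]$. For $X\ge1$ put $\psi_X(y)=\psi(y/X)/X$. Then
\begin{equation}\label{base}
\int|\Phi^{\psi_X}|^2w\le2w(1)/X .
\end{equation}
Also $\psi_X*g\ge\psi_X/C$ uniformly in $X\ge1$, because $g$ has mass at least $1/2$ on some bounded interval. Our hypotheses will all contain the component $\psi_X/2$. It uses a negligible part of the smoothness budget, and it masks the perturbation up to distance $X$.

Define
$$
I_X(h)=\int\frac{(h*g)^2}{\psi_X}.
$$
Let $f^\pm\ge\psi_X/2$ be densities with $f^+-f^-=2h$. Then $\chi^2(f^+*g,f^-*g)\le CI_X(h)$. By Pinsker's inequality, the total variation distance between the two laws of the sample is at most $(CnI_X(h))^{1/2}$. For real $\theta_+,\theta_-$ and any statistic $T$ we have $(T-\theta_+)^2+(T-\theta_-)^2\ge(\theta_+-\theta_-)^2/2$. Integrating against the minimum of the two likelihoods yields the two-point bound [cf.\ Tsybakov (2009), Chapter 2]
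\begin{equation}\label{two}
\frac12\sum_\pm E_{f^\pm}(T-\theta_\pm)^2\ge\frac{(\theta_+-\theta_-)^2}4\Big(1-\sqrt{CnI_X(h)}\Big).
\end{equation}
If $|h*g(y)|\le B|y|^{-1-q}$ for $|y|\ge X$, then splitting the integral at $|y|=X$ gives
\begin{equation}\label{split}
I_X(h)\le C\big(X\|h*g\|_2^2+B^2X^{-2q}\big).
\end{equation}
All perturbations below are real, with Fourier transforms vanishing for $|u|<N$, where $N\to\infty$. So for large $n$ they integrate to zero and satisfy $h*g=h*g^{(2)}$. Moreover, their weighted norm $\int|\Phi^h|^2w$ simply adds to that of the base density.

Let $\zeta$ be the Meyer scaling function (Meyer (1992)). It is a real Schwartz function with orthonormal integer translates, $\zeta(0)>0$, and $\Phi^\zeta$ supported in $[-5,5]$. Put $\ell=1/N$ in case (O) and $\ell=N^r$ in case (S), and let
$$
e_j(y)=\sqrt{2/\ell}\;\zeta(y/\ell-j)\cos\big((N+5/\ell)y\big),\qquad j\ge0 .
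$$
The transforms $\Phi^{e_j}$ are supported in $\{N\le|u|\le N+10/\ell\}$. The $e_j$ are orthonormal, since the Fourier transform of a product $\zeta(\cdot/\ell-j)\zeta(\cdot/\ell-j')$ vanishes at twice the carrier frequency.

\begin{lemma}\label{lI}
Let $N$ be large. In case {\rm(O)}, if $X\ge\max(N^a,2j\ell)$, then
$$
I_X(e_j)\le CXN^{-2\sigma}.
$$
In case {\rm(S)}, let $X=\exp(aN^s)$. If $\Phi^h$ vanishes for $|u|<N$, and $|h|\le H\tau_q(\cdot-z)$ with $|z|\le X/2$, then
$$
I_X(h)\le H^2N^C\exp(-2\beta_aN^s).
$$
\end{lemma}

\begin{proof}
In case (O) we have $\|e_j*g\|_2\le CN^{-\sigma}$ and
$$
|e_j*g(y)|\le C\tau_q(y-j\ell)\int|e_j(z)|(1+|z-j\ell|)^{1+q}dz\le CN^{-1/2}\tau_q(y-j\ell).
$$
So (\ref{split}) gives the bound $C(XN^{-2\sigma}+N^{-1}X^{-2q})$. The second term is at most the first, because $X^{2q+1}\ge N^{2\sigma-1}$.

In case (S) we have $\|h*g\|_2\le HN^Ce^{-\beta N^s}$. Summing over unit intervals shows that $|h*g|\le CH\tau_q(\cdot-z)$. Apply (\ref{split}) and note that $2\beta-a=2qa=2\beta_a$.
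\end{proof}

\subsection{Lower bound at a fixed point}\label{spoint}

We may take $x=0$. Fix $0<\eta<1$, and fix $X_0\ge1$ with $2w(1)/X_0\le2\pi L\eta$. For $X\ge X_0$ let
$$
f^\pm=\tfrac12(\psi_{X_0}+\psi_X)\pm h .
$$
Suppose that
\begin{equation}\label{adm}
|h|\le\psi_{X_0}/2,\qquad\int|\Phi^h|^2w\le2\pi L(1-\eta).
\end{equation}
Then $f^\pm\in\F$ by (\ref{base}), and $f^\pm\ge\psi_X/2$. By (\ref{two}),
$$
R_n(0,g,\F)\ge h(0)^2\Big(1-\sqrt{CnI_X(h)}\Big).
$$

In case (O), take $N=n^{1/(2m+2\sigma-a)}$, $X=N^a$ and $h=c_0N^{-m}e_0$. We have $|h|\le CN^{1/2-m}\tau_q$ and $m>1/2$. So (\ref{adm}) holds for small $c_0$ and large $n$. Lemma~\ref{lI} gives $nI_X(h)\le Cc_0^2$, while $h(0)^2=2c_0^2\zeta(0)^2N^{1-2m}$. Taking $c_0$ small proves the claim.

In case (S) we use the perturbation of Butucea and Tsybakov (2008). Take $N=N_1^+$ and $X=\exp(aN^s)$. Let $\chi\not\equiv0$ be smooth with compact support in $(0,\infty)$ and $0\le\chi\le1$. With $t=|u|^r-N^r$, define
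$$
\Phi^h(u)=Ae^{-2\alpha t}\chi(t),\qquad A^2=\frac{2\pi L(1-\eta)e^{-2\alpha N^r}}{S},\qquad S=\int_\R e^{-2\alpha t}\chi(t)\,du .
$$
A change of variable gives $S=(2/r)N^{1-r}\int e^{-2\alpha t}\chi(t)dt\,(1+o(1))$. The second condition in (\ref{adm}) holds because $\chi^2\le\chi$.

The support of $\Phi^h$ has length at most $N^C$. Any fixed number of derivatives of $\Phi^h$ are bounded by $N^Ce^{-\alpha N^r}$. Integration by parts therefore gives $|h|\le N^Ce^{-\alpha N^r}\tau_q$. This implies the first condition in (\ref{adm}). By Lemma~\ref{lI} it also implies
$$
nI_X(h)\le nN^Ce^{-2\alpha N^r-2\beta_aN^s}=N^Ce^{-(\log\log n)^2}\to0 .
$$
Finally,
$$
h(0)^2=\Big(\frac{AS}{2\pi}\Big)^2=(1-\eta)\frac{L}{\pi r}N^{1-r}e^{-2\alpha N^r}\int e^{-2\alpha t}\chi(t)dt\,(1+o(1)).
$$
Let $n\to\infty$ using Lemma~\ref{lN}, and then let $\eta\to0$ and $\chi\uparrow1$. This proves the pointwise bound.

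\begin{proof}[Proof of Proposition \ref{pgamma}]
Take $q=1$, $\ell=1/N$ and $f_0=\psi_{X_0}$. We claim that
$$
\Gamma_N=\int\frac{(e_0*g)^2}{f_0*g}\to0\qquad\text{as }N\to\infty .
$$
Write $g=g^{\rm in}+g^{\rm out}$, where $g^{\rm in}(y)=g(y)I(|y|\le M)$ and $M\ge1$. By the Cauchy--Schwarz inequality, $(e_0*g^{\rm out})^2\le((e_0^2/f_0)*g^{\rm out})(f_0*g)$. So the contribution of $g^{\rm out}$ is at most $C\|g^{\rm out}\|_1$, which is small for large $M$.

For fixed $M$ we have $\|e_0*g^{\rm in}\|_2\to0$ by the Riemann--Lebesgue lemma. Also $|e_0*g^{\rm in}(y)|\le CN^{-1}|y|^{-2}$ for $|y|\ge2M$. Since $f_0*g\ge\tau_1/C$, the contribution of $g^{\rm in}$ tends to zero. This proves the claim.

Now take $f^\pm=f_0\pm c_0N^{-m}e_0$ with $N=\epsilon n^{1/(2m)}$ and $\epsilon>0$. The $\chi^2$-divergence multiplied by $n$ is at most $C\epsilon^{-2m}\Gamma_N\to0$. As in (\ref{two}), the risk is at least $C^{-1}\epsilon^{1-2m}n^{-(2m-1)/(2m)}$ for large $n$, with $C$ independent of $\epsilon$. Let $\epsilon\to0$.
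\end{proof}

\subsection{Lower bound in $\Ltwo$}

Here the perturbation is spread over the longest interval that positivity allows. Fix $0<\eta<1$ and put
$$
\mathcal E=\frac{(1-\eta)L}{w(N+10/\ell)},\qquad J=\Big\lfloor\frac{c_1}{\mathcal E\ell}\Big\rfloor,\qquad T=J\ell .
$$
Then $T\asymp1/\mathcal E\to\infty$. For $X\ge2T$ and $\omega\in\{-1,1\}^J$ let
$$
f_\omega=\tfrac12(\psi_T+\psi_X)+\sqrt{\mathcal E/J}\sum_{j=0}^{J-1}\omega_je_j .
$$
Since $\zeta$ is a Schwartz function, $\sum_{j<J}|e_j(y)|\le C\ell^{-1/2}\tau_q(y/T)$. Hence the perturbation is at most $C(\mathcal ET)^{1/2}\psi_T\le\psi_T/2$ in absolute value, if $c_1$ is small. So $f_\omega\ge\psi_X/2$. By (\ref{base}) and the orthonormality of the $e_j$, we have $f_\omega\in\F$ for large $n$.

We follow Assouad's method. By Bessel's inequality, $\|T_n-f_\omega\|_2^2\ge\sum_j\langle T_n-f_\omega,e_j\rangle^2$. Average over $\omega$, and apply (\ref{two}) to each coordinate with the others fixed. This gives
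\begin{equation}\label{assouad}
R_n(\Ltwo,g,\F)\ge\mathcal E\big(1-\sqrt{C\Gamma}\big),\qquad \Gamma=\frac{n\mathcal E}J\max_{j<J}I_X(e_j).
\end{equation}

In case (O) we have $\mathcal E\asymp N^{-2m}$ and $J\asymp N^{2m+1}$. Take $X=\max(2T,N^a)$. Lemma~\ref{lI} gives
$$
\Gamma\le CnN^{-(2m+2\sigma+1-(a-2m)_+)} .
$$
Choose $N$ as a large multiple of $n^{1/(2m+2\sigma+1-(a-2m)_+)}$. Then (\ref{assouad}) proves the claim.

In case (S), take $N=N_2^+$ and $X=\exp(aN^s)$. Since $(N+10N^{-r})^r-N^r\to0$, we have $\mathcal E=(1-\eta)Le^{-2\alpha N^r}(1+o(1))$. Because $r<s$, the requirement $X\ge2T$ holds for large $n$. Moreover $\mathcal E/J\le N^Ce^{-4\alpha N^r}$ and $|e_j|\le N^C\tau_q(\cdot-j\ell)$. Lemma~\ref{lI} gives
$$
\Gamma\le nN^Ce^{-4\alpha N^r-2\beta_aN^s}=N^Ce^{-(\log\log n)^2}\to0 .
$$
Apply (\ref{assouad}) and Lemma~\ref{lN}, and let $\eta\to0$. \qed

\section{Proof of Theorem \ref{free}}\label{sfree}

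We add to $g_0$ a small amount of mass, divided among very many narrow teeth. An observation that falls near a tooth is an almost noiseless copy of $X_i$. The teeth are placed so that their contributions cancel in $\Phi^g$. The difficulty is that $f$ has no tail constraint, so it may put its own mass near the teeth. We remove this interference by a finite expansion.

\subsection{Form of the noise}

Write $\Phi_0=\Phi^{g_0}$. Choose $u_*>0$ such that $|\Phi_0|\ge1/2$ on $[-u_*,u_*]$. Let $\kappa$ be an even Schwartz density such that $\Phi^\kappa$ has compact support and $\Phi^\kappa\ge1/2$ on $[-2,2]$. For $l\ge1$ put $q_l=2^{-l}\delta/3$, and choose $U_l\ge1$ such that $|\Phi_0(u)|\le q_l/16$ for $|u|\ge U_l$.

In this section $C_l$ denotes constants depending only on $g_0$, $\delta$ and $l$. Let $C_l^*$ be the constant of this kind obtained in (\ref{final}) below. It depends on none of the choices that follow. We may therefore fix integers $n_1<n_2<\dots$ such that $\gamma_n\ge C_l^*$ for $n\ge n_l$. Level $l$ of the construction serves the sample sizes $n_l\le n<n_{l+1}$. Put $\bar N_l=n_{l+1}$ and $\kappa_l(y)=\bar N_l\kappa(\bar N_ly)$.

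The noise is
$$
g=(1-\delta/3)g_0+\sum_{l\ge1}q_l\,G_l*\kappa_l ,
$$
where the $G_l$ are symmetric discrete probability measures satisfying
\begin{equation}\label{dom}
|\Phi^{G_l}\Phi^{\kappa_l}|\le2|\Phi_0|\quad\text{on }\R .
\end{equation}
Since $\sum_lq_l=\delta/3$, this implies (\ref{close}).

\subsection{Construction of one level}

Suppose that $G_1,\dots,G_{l-1}$ have been chosen. Write $U=U_l$, $\bar N=\bar N_l$, $Q=q_l\kappa_l$ and
$$
g=g_-+G_l*Q+g_+ .
$$
Here $g_-$ consists of the term with $g_0$ and the earlier levels, and $g_+$ consists of the later levels. By (\ref{dom}), $|\Phi^{g_-}|\le2|\Phi_0|$. Hence
\begin{equation}\label{ratio}
\tfrac12\Phi^Q(u)\ge q_l/4,\qquad|\Phi^{g_-}(u)|\le\tfrac12\cdot\tfrac12\Phi^Q(u),\qquad U\le|u|\le2\bar N .
\end{equation}

{\it Choice of the order.} Choose $J$ with $(\bar N+1)2^{-J}\le1/(3\bar N)$. For each integer $N\in(U,\bar N]$ define real functions $v_1,\dots,v_J$ by
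$$
\Phi^{v_i}(u)=\big(\rho(u/N)-\rho(u/U)\big)\frac{(-\Phi^{g_-}(u))^{i-1}}{(\Phi^Q(u)/2)^i}.
$$
The first factor is supported in $\{U\le|u|\le2N\}$. By construction,
\begin{equation}\label{rec}
\tfrac12Q*v_1=\rho_N-\rho_U,\qquad \tfrac12Q*v_{i+1}=-g_-*v_i .
\end{equation}
From (\ref{ratio}) and the integrability of $\Phi_0$ we get
\begin{equation}\label{vb}
\|v_1\|_2^2\le C_lN,\qquad\|v_i\|_\infty\le C_l2^{-i}\quad(i\ge2),\qquad\|g_-*v_J\|_\infty\le\bar N2^{-J}.
\end{equation}

{\it Choice of the separation.} Let $\mathcal V$ be the finite family of all functions $v_i$, $Q*v_i$, $g_-*v_J$, $g_-*v_1^2$ and $Q*v_1^2$, for all the values of $N$. Each of them is a Schwartz function or the convolution of a Schwartz function with an integrable one. So each has a finite norm
$$
\|v\|_W=\sum_{z\in\mathbb Z}\sup_{[z,z+1]}|v| .
$$
Consequently there is $D\ge2$ with the following property. If $v\in\mathcal V$, $y\in\R$, and $\mathcal T$ is any set of points at mutual distances at least $D$, then
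\begin{equation}\label{sep}
\sum_{t\in\mathcal T}|v(y-t)|\le\|v\|_W,\qquad\sum_{t\in\mathcal T:\,|y-t|\ge D/2}|v(y-t)|\le2^{-J}.
\end{equation}
The second sum omits at most one point of $\mathcal T$.

{\it Choice of the teeth.} Let $[-U',U']$, with $U'>u_*$, contain the support of $\Phi^{\kappa_l}$, and put $\eta=\min_{|u|\le U'}|\Phi_0(u)|$. For large $M$ take the points $t_1,\dots,t_M$ of Lemma~\ref{comb}, and set
$$
G_l=\frac1{2M}\sum_{j=1}^M(\delta_{t_j}+\delta_{-t_j}),
$$
where $\delta_t$ is the unit mass at $t$. Then (\ref{dom}) holds. Moreover, the points $\sum_jz_jt_j$ with $z\in\mathbb Z^M$ and $\sum_j|z_j|\le J+1$ are at mutual distances at least $D$. Call this set $\mathcal T$.

For $F\subset\{1,\dots,M\}$ write $t_F=\sum_{j\in F}t_j$, and define the measures
$$
S_i=\sum_{|F|=i}\delta_{-t_F},\qquad0\le i\le J .
$$
Their key property is
\begin{equation}\label{lowering}
G_l*S_i=\tfrac12S_{i-1}+\nu_i,\qquad1\le i\le J,
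\end{equation}
where $\nu_i$ is a signed measure on $\mathcal T$ whose atoms are at most $(i+1)/(2M)$ in absolute value. To see this, expand the convolution. The points $t_j-t_F$ with $j\in F$ contribute $\frac{M-i+1}{2M}S_{i-1}$. Each point $t_j-t_F$ with $j\notin F$ occurs once. Each point $-t_j-t_F$ occurs at most $i+1$ times. The three types of points are distinct.

By (\ref{sep}), we can take $M\ge J$ so large that, for all $N$,
\begin{equation}\label{nu}
\sum_{i=1}^J\|\nu_i*Q*v_i\|_\infty\le\frac1{3\bar N},\qquad\|\nu_1*Q*v_1^2\|_\infty\le1 .
\end{equation}
Define
$$
K_1=\sum_{i=1}^JS_i*v_i .
$$
Since $\|G_l*\kappa_l\|_\infty\le\|\kappa_l\|_W/(2M)$, we can also make this norm as small as we wish. Level $l$ imposes the following requirement on every later level $l'$:
$$
\|G_{l'}*\kappa_{l'}\|_\infty\big(\|K_1\|_1+\|S_1*v_1^2\|_1\big)\le\frac1{3\bar N}\qquad\text{for all }N .
$$
Each level has only finitely many such requirements to meet, and we choose its $M$ accordingly. This completes the induction, and gives
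\begin{equation}\label{later}
\|K_1*g_+\|_\infty\le\frac1{3\bar N},\qquad\|S_1*v_1^2*g_+\|_\infty\le1 .
\end{equation}

\subsection{Bias and variance}

Let $n_l\le n<n_{l+1}$ and $N\le n$. Define $K_0$ by $\Phi^{K_0}(u)=\rho(u/\min(N,U))/\Phi^g(u)$. Since $|\Phi^g|\ge|\Phi_0|/2$, we have $\|K_0\|_\infty\le C_l$. If $N\le U$, take $K=K_0$. Then the bias in (\ref{freebv}) is zero and the variance is at most $C_l/n$. If $N>U$, take $K=K_0+K_1$.

By (\ref{lowering}) and (\ref{rec}), the following sum telescopes:
\begin{align*}
K_1*(g_-+G_l*Q)&=\sum_{i=1}^J\Big(S_i*g_-*v_i+\tfrac12S_{i-1}*Q*v_i+\nu_i*Q*v_i\Big)\\
&=\rho_N-\rho_U+S_J*g_-*v_J+\sum_{i=1}^J\nu_i*Q*v_i .
\end{align*}
By (\ref{vb}) and (\ref{sep}), $\|S_J*g_-*v_J\|_\infty\le(\bar N+1)2^{-J}\le1/(3\bar N)$. Together with (\ref{nu}), (\ref{later}) and $K_0*g=\rho_U$, this gives
$$
\|K*g-\rho_N\|_\infty\le1/\bar N\le1/n .
$$
Since $E_ff_n^*=K*g*f$, the bias bound in (\ref{freebv}) follows.

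For the variance, (\ref{vb}) and (\ref{sep}) give
$$
\sum_{i\ge2}\|S_i*v_i\|_\infty\le C_l,\qquad(S_1*v_1)^2\le2\,S_1*v_1^2+2 .
$$
Hence $K^2\le4\,S_1*v_1^2+C_l$. By (\ref{lowering}),
$$
S_1*v_1^2*g=S_1*(g_-*v_1^2)+\tfrac12Q*v_1^2+\nu_1*Q*v_1^2+S_1*v_1^2*g_+ .
$$
The first term is at most $\|g_-\|_\infty\|v_1\|_2^2+1$ by (\ref{sep}), and $\|g_-\|_\infty\le\|\Phi_0\|_1/\pi$. The second term, after convolution with $f$, is at most $\|f\|_\infty\|v_1\|_2^2$. The last two terms are each at most $1$, by (\ref{nu}) and (\ref{later}). Using (\ref{vb}) once more, we obtain
\begin{equation}\label{final}
n\,\mathrm{Var}_ff_n^*(x)\le(K^2*g*f)(x)\le C_l^*(1+\|f\|_\infty)N .
\end{equation}
Here $C_l^*$ depends only on $g_0$, $\delta$ and $l$, and we take it large enough to cover the case $N\le U$ as well. Since $C_l^*\le\gamma_n$, the theorem is proved. \qed

\section{Appendix}

\begin{lemma}\label{osc}
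Use the notation of the proof of Proposition~\ref{ptwin}. Let $A$ be an absolutely continuous function supported in the $j$th window, and let
$$
\mathcal I(y)=\int A(u)e^{\pm ic\vartheta(u)-iuy}du .
$$
There are $j_1$, $C_0$ and $C$, independent of $c\ge0$, such that the following holds for $j\ge j_1$. If $c>0$, then
\begin{equation}\label{vdc}
|\mathcal I(y)|\le C(d_j/x_j)^{1/2}\|A'\|_1\qquad\text{for all }y .
\end{equation}
If $A$ is smooth with $|A^{(i)}|\le\mu d_j^{-i}$ for $0\le i\le k$, then
\begin{equation}\label{ibp}
|\mathcal I(y)|\le C\mu d_j(d_j|y|)^{-k}\qquad\text{for }y\ne0,\ |y|\ge C_0x_j .
\end{equation}
\end{lemma}

\begin{proof}
Direct differentiation shows that, on the $j$th window and for large $j$,
$$
c\vartheta'\asymp x_j,\qquad c\vartheta''\asymp x_j/d_j,\qquad|c\vartheta^{(i+1)}|\le C_ix_jd_j^{-i}.
$$
Van der Corput's lemma (Stein (1993), Chapter VIII, Section 1.2) states that, if $|\Psi''|\ge\Lambda$ on an interval $[u_1,u_2]$, then
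$$
\Big|\int_{u_1}^{u_2}Ae^{i\Psi}\Big|\le C\Lambda^{-1/2}\big(|A(u_2)|+\|A'\|_1\big).
$$
This gives (\ref{vdc}). For (\ref{ibp}), rescale the window to unit length. The phase becomes $d_jy\Psi$, where $1/2\le|\Psi'|\le3/2$ if $C_0$ is large, and the higher derivatives of $\Psi$ are bounded. Now integrate by parts $k$ times.
\end{proof}

\begin{lemma}\label{lN}
If $r<s$, then $N_j^\pm/N_j\to1$ and $(N_j^\pm)^r-N_j^r\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
All three numbers are asymptotically equivalent to $(\log n/(2\beta_a))^{1/s}$. Both terms on the left of (\ref{Nj}) increase with $N$, so $|(N_j^\pm)^s-N_j^s|\le(\log\log n)^2/(2\beta_a)$. By the mean value theorem,
$$
|(N_j^\pm)^r-N_j^r|\le C(\log\log n)^2(\log n)^{r/s-1}\to0 .\qedhere
$$
\end{proof}

\begin{lemma}\label{comb}
Let $J\ge1$, $D\ge2$, $\eta>0$ and $0<u_*<U'$. For all large $M$ there are real numbers $t_1,\dots,t_M$ such that
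\begin{itemize}
\item[(i)] $|\sum_jz_jt_j|\ge D$ for every nonzero $z\in\mathbb Z^M$ with $\sum_j|z_j|\le2J+2$;
\item[(ii)] $|M^{-1}\sum_j\cos(ut_j)|\le\eta$ for $u_*\le|u|\le U'$.
\end{itemize}
\end{lemma}

\begin{proof}
Draw the $t_j$ independently and uniformly from $[0,Z]$, where $Z=8D(2M+1)^{2J+2}$. There are at most $(2M+1)^{2J+2}$ vectors $z$ in (i), and each violates the inequality with probability at most $2D/Z$. So (i) fails with probability at most $1/4$.

The average in (ii) is $Z$-Lipschitz in $u$. For large $M$ its expectation is at most $1/(Zu_*)\le\eta/3$ in absolute value. Apply Hoeffding's inequality at the points of a grid of mesh $\eta/(3Z)$. It shows that (ii) fails with probability at most
$$
2(3ZU'/\eta+1)\exp(-M\eta^2/18).
$$
This tends to zero, since $Z$ is polynomial in $M$.
\end{proof}

\end{document}
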